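\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\numberwithin{equation}{section}

\def\real{\mathbb{R}}
\def\e{\mathrm{e}}

\begin{document}

\title[Short proofs of the Criado--Sj\"ogren bounds]{Short proofs of the Criado--Sj\"ogren bounds for maximal functions in high dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Criado and Sj\"ogren studied the centred maximal operator of two radial measures on $\real^n$, acting on radially decreasing functions. For Lebesgue measure on the unit ball, its $L^p$ norm grows exponentially in $n$ if $p<2$ and stays bounded if $p>2$. For the Gaussian measure, the growth is exponential for every finite $p$. We give short proofs of all three assertions, using respectively a pair of cylinders, one homothety and the dilations $(y_1,y')\mapsto(s^2y_1,sy')$. No spherical cap is measured and Laplace's method is not needed. The last proof covers all the densities $\e^{-|x|^\alpha}$, $\alpha>0$, at once, and the second gives the constant $1$ that Criado and Sj\"ogren suggested for their main pointwise estimate.
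\end{abstract}

\maketitle

\section{Introduction}

Let $B(x,R)$ be the open Euclidean ball in $\real^n$ of centre $x$ and radius $R$. The centred maximal operator of a Radon measure $\mu$ is
\[
M_\mu g(x)=\sup_{R}\frac1{\mu(B(x,R))}\int_{B(x,R)}|g|\,d\mu,
\]
where $R$ runs over the radii for which $\mu(B(x,R))>0$. For $1\leq p<\infty$, let $c_{\mu,p}$ be the least $c$ such that
\begin{equation}\label{weak}
\lambda\,\mu(\{M_\mu g>\lambda\})^{1/p}\leq c\,\|g\|_{L^p(\mu)}
\end{equation}
for all $g$ and all $\lambda>0$. This number is a lower bound for the norm of $M_\mu$ on $L^p(\mu)$.

\medskip

For Lebesgue measure and $p>1$, a theorem of E.M. Stein \cite{Stein}, \cite{SS} bounds that norm independently of $n$. Finite measures with a bounded, radially decreasing density behave differently. J.M. Aldaz \cite{A1} found that their constants $c_{\mu,1}$ grow exponentially. This was extended to $p$ close to $1$ by A. Criado \cite{C} and by Aldaz and J. P\'erez L\'azaro \cite{APL1}.

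\medskip

Criado and P. Sj\"ogren \cite{CS} then treated two basic examples. For Lebesgue measure on the unit ball they showed that, on radially decreasing functions, $p=2$ separates exponential growth from boundedness. Their proof cuts the intersection of two balls into solid caps. The negative part uses two-sided estimates for the volume of a cap, and the positive part compares caps in three separate cases. For the Gaussian measure and the densities $\e^{-|x|^\alpha}$ they obtained exponential growth for all finite $p$. There they slice a ball into spherical caps, estimate the areas, locate the maximum of the resulting integrand and expand to second order around it. Both lower bounds also rely on a lemma on the monotonicity of the maximal function along rays.

\medskip

The Gaussian argument was later adapted to power densities by Aldaz and P\'erez L\'azaro \cite{APL2}, and to averages of a fixed radius by Aldaz \cite{A2}. These papers keep the computation of \cite{CS}, and we know of no simpler treatment of either example.

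\medskip

Here we prove the theorems of \cite{CS} from scratch. The two main steps are affine changes of variables, each of which works because of an inclusion between sets that can be checked in a line or two.

\medskip

Several ideas are borrowed. From \cite{CS} we take the test functions, the reduction of the upper bounds to Proposition \ref{pointwise}, the comparison of two radii $\ell$ and $L$ in Theorem \ref{below2}, and the division of the Gaussian problem into two estimates. The ratio of our homothety also occurs there, applied to a single cap in one of the three cases. Balls whose boundary passes through the origin were used for $p=1$ in \cite{A1}. Differentiating along a family of dilations is the familiar way of deriving virial identities, and our use of Minkowski's inequality is the textbook proof of Hardy's inequality. What we add is the choice of the maps and cylinders that make the computations with caps unnecessary.

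\medskip

Section 2 states the results and Section 3 records two elementary facts. The unit ball is treated in Section 4 and the Gaussian measure in Section 5. These last two sections are independent of each other.

\section{Statements of results}

Write $B_r=B(0,r)$ and $\chi_r=\chi_{B_r}$. Let $c^0_{\mu,p}$ be the least constant in (\ref{weak}) when only the functions $g=\chi_r$, $r>0$, are allowed, so that $c_{\mu,p}\geq c^0_{\mu,p}$. A radially decreasing function will mean a nonnegative, nonincreasing function of $|x|$. All statements hold for every $n\geq1$. Results of \cite{CS} are numbered as in the arXiv version.

\medskip

We begin with the measure $d\nu_n=\chi_1\,dx$. The first result is \cite[Theorem 2.1]{CS}.

\begin{teo}\label{below2}
For each $1\leq p<2$ there are $a_p>1$ and $c_p>0$, independent of $n$, with
\[
c^0_{\nu_n,p}>c_p\,a_p^n.
\]
\end{teo}

The bounds in the other direction come from a pointwise estimate.

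\begin{prop}\label{pointwise}
If $0<|x|\leq1$ and $r>0$, then
\[
M_{\nu_n}\chi_r(x)\leq\min\bigl\{1,(r/|x|)^{n/2}\bigr\}.
\]
\end{prop}

The bound in \cite[Proposition 4.2]{CS} is $2(r/|x|)^{n/2}$, and the remark following it raises the possibility of replacing $2$ by $1$. The case $r=|x|=1$ shows that no smaller constant is possible.

\begin{teo}\label{above2}
Every radially decreasing function $g$ satisfies
\begin{align}
\|M_{\nu_n}g\|_{L^p(\nu_n)}&\leq\frac p{p-2}\,\|g\|_{L^p(\nu_n)}, && 2<p<\infty,\label{strong}\\
\|M_{\nu_n}g\|^\ast_{L^{p,\infty}(\nu_n)}&\leq\|g\|^\ast_{L^{p,1}(\nu_n)}, && 2\leq p<\infty.\label{restricted}
\end{align}
\end{teo}

The Lorentz quasinorms are recalled in Section 3. Together with the trivial $L^\infty$ bound, this theorem contains Proposition 2.2 and Theorems 2.3, 2.4 and 2.7 of \cite{CS}, with smaller constants.

\medskip

Finally, let $d\gamma_n=\e^{-\pi|x|^2}dx$ and $d\gamma_{\alpha,n}=\e^{-|x|^\alpha}dx$. The last result combines Theorems 2.8 and 2.9 of \cite{CS}.

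\begin{teo}\label{gauss}
For each $\alpha>0$ there are $a>1$ and $c>0$, depending only on $\alpha$, with
\[
c^0_{\gamma_{\alpha,n},p}\geq c\,a^{n/p},\qquad 1\leq p<\infty.
\]
The same inequality holds for $\gamma_n$, with absolute constants.
\end{teo}

\section{Notations and preliminaries}

Points of $\real^n$ are written $y=(y_1,y')$ with $y'\in\real^{n-1}$, and $e_1=(1,0)$. For $n=1$ one reads $y'=0$. The Lebesgue measure of a set $E$ is $|E|$. The Lorentz quasinorms, normalised as in \cite{CS}, are
\[
\|g\|^\ast_{L^{p,1}(\mu)}=\int_0^\infty\mu(\{|g|>t\})^{1/p}\,dt,\qquad
\|g\|^\ast_{L^{p,\infty}(\mu)}=\sup_{t>0}\,t\,\mu(\{|g|>t\})^{1/p}.
\]

\medskip

We shall use two immediate consequences of the definitions. First, if $M_\mu\chi_r\geq\lambda>0$ on a set $E$, then
\begin{equation}\label{test}
c^0_{\mu,p}\geq\lambda\left(\frac{\mu(E)}{\mu(B_r)}\right)^{1/p}.
\end{equation}
Second, $c^0_{\mu,p}$ does not change when the density $w(y)$ of $\mu$ is replaced by $w(ky)$ with $k>0$. Indeed, if $g$ is dilated in the same way, so is its maximal function, and both sides of (\ref{weak}) are multiplied by $k^{-n/p}$.

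\section{Lebesgue measure on the unit ball}

For the lower bound we place one cylinder around $B(x,R)\cap B_1$ and another inside $B(x,R)\cap B_r$. Their heights only contribute a constant factor.

\begin{proof}[Proof of Theorem \ref{below2}]
Fix $b$ with $p-1<b<1$. For small $h\in(0,b)$ define positive numbers $\ell<L$ and $r<1$ by
\[
L^2=1-b^2,\qquad \ell^2=L^2-2(1-b)h-h^2,\qquad r^2=1-2h+2h^2.
\]
Since
\[
a_p:=\frac{\ell}{L\,r^{1/p}}=1+\Bigl(\frac1p-\frac1{1+b}\Bigr)h+O(h^2),
\]
we can fix $h$ so that $a_p>1$. None of these choices involves $n$.

Let $x=te_1$ with $b\leq t<1$, and put $R^2=(t-b)^2+L^2$. Then
\begin{align}
B(x,R)\cap B_1&\subset\{y:\ |y_1|<1,\ |y'|<L\},\label{outer}\\
B(x,R)\cap B_r&\supset\{y:\ b-h<y_1<b-h+h^2,\ |y'|<\ell\}.\label{inner}
\end{align}
In (\ref{outer}), the bound $|y'|<L$ follows from $|y|<1$ when $y_1\geq b$, and from $|y-x|<R$ when $y_1\leq b$. A point of the cylinder in (\ref{inner}) has $0<b-h<y_1<b\leq t$, and therefore
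\begin{align*}
|y-x|^2&<(t-b+h)^2+\ell^2=R^2-2h(1-t)<R^2,\\
|y|^2&<(b-h)^2+2h^2+\ell^2=r^2.
\end{align*}

The ratio of the volumes of the two cylinders gives $M_{\nu_n}\chi_r(x)\geq\frac12h^2(\ell/L)^{n-1}$. By rotation this holds on all of $B_1\setminus B_b$, so (\ref{test}) yields
\[
c^0_{\nu_n,p}\geq\frac{h^2}2\Bigl(\frac\ell L\Bigr)^{n-1}\Bigl(\frac{1-b^n}{r^n}\Bigr)^{1/p}>\frac{h^2(1-b)}2\,a_p^n.\qedhere
\]
\end{proof}

Next we deduce the upper bounds from Proposition \ref{pointwise}, whose proof closes the section.

\begin{proof}[Proof of Theorem \ref{above2}]
We may assume that $g$ vanishes outside $B_1$. Each set $\{g>t\}$, $t>0$, is then an open or closed ball about the origin, of radius $r(t)\in[0,1]$. Writing $g=\int_0^\infty\chi_{\{g>t\}}\,dt$ and applying Proposition \ref{pointwise}, we get
\begin{equation}\label{layers}
M_{\nu_n}g(x)\leq\int_0^\infty\min\bigl\{1,(r(t)/|x|)^{n/2}\bigr\}\,dt,\qquad 0<|x|\leq1.
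\end{equation}
The integrand is the length of the set $\{u\in(0,1):g(u^{2/n}x)>t\}$. Thus (\ref{layers}) says that
\[
M_{\nu_n}g(x)\leq\int_0^1g(u^{2/n}x)\,du.
\]
A change of variables gives $\|g(u^{2/n}\,\cdot)\|_{L^p(\nu_n)}\leq u^{-2/p}\|g\|_{L^p(\nu_n)}$. Since $\int_0^1u^{-2/p}\,du=p/(p-2)$ for $p>2$, Minkowski's inequality proves (\ref{strong}).

For $p\geq2$, the integrand in (\ref{layers}) is at most $(r(t)/|x|)^{n/p}$. Hence
\[
M_{\nu_n}g(x)\leq|B_{|x|}|^{-1/p}\,\|g\|^\ast_{L^{p,1}(\nu_n)}.
\]
The set where the right-hand side exceeds $\lambda$ is a ball of volume $(\|g\|^\ast_{L^{p,1}(\nu_n)}/\lambda)^p$, and this proves (\ref{restricted}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
Since $M_{\nu_n}\chi_r\leq1$, we may assume $r<|x|$. Put $s=(r/|x|)^{1/2}<1$ and consider the homothety
\[
Hy=(1-s)x+y/s.
\]
If $y\in B_r$, then $|y/s|<s|x|$. It follows that $|Hy|<|x|\leq1$, and also that
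\[
|Hy-x|^2-|y-x|^2=|y/s-sx|^2-|y-x|^2=(1-s^2)\bigl(|y/s|^2-|x|^2\bigr)<0.
\]
So for every $R>0$, the map $H$ sends $B(x,R)\cap B_r$ into $B(x,R)\cap B_1$. It multiplies volumes by $s^{-n}$, whence
\[
|B(x,R)\cap B_r|\leq(r/|x|)^{n/2}\,|B(x,R)\cap B_1|.\qedhere
\]
\end{proof}

\section{The Gaussian measure}

Fix $\alpha>0$. By the scale invariance noted in Section 3, it suffices to prove Theorem \ref{gauss} for the measure
\[
d\mu(y)=w(y)\,dy,\qquad w(y)=\e^{-(n+1)|y|^\alpha/\alpha}.
\]
The case $\alpha=2$ then covers $\gamma_n$ as well. We look for one radius $r<1$ such that $B_r$ carries an exponentially small part of the mass of $B_1$, but a fixed part of the mass of each ball $B(x,|x|)$ with $0<|x|\leq1$. Let
\[
\psi(t)=t^\alpha\bigl(1+t^2/4\bigr).
\]

\begin{lema}\label{two}
Let $0<r<1$ and $a=r^{-1}\e^{(r^\alpha-1)/\alpha}$. Then $a>1$, and
\begin{align}
\mu(B_1)&\geq r\,a^{n+1}\mu(B_r),\label{small}\\
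M_\mu\chi_r(x)&\geq1-1/\psi(r),\qquad0<|x|\leq1.\label{large}
\end{align}
\end{lema}

\begin{proof}[Proof that Lemma \ref{two} implies Theorem \ref{gauss}]
As $\psi(1)=5/4$, we can choose $r=r(\alpha)<1$ with $\psi(r)>1$. Then (\ref{test}), with $E=B_1\setminus\{0\}$, gives
\[
c^0_{\mu,p}\geq\Bigl(1-\frac1{\psi(r)}\Bigr)\bigl(r\,a^{n+1}\bigr)^{1/p}\geq r\Bigl(1-\frac1{\psi(r)}\Bigr)a^{n/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
We have $a>1$ because $\e^{r^\alpha-1}>r^\alpha$. For $y\in B_1$,
\[
w(ry)\leq\e^{(n+1)(1-r^\alpha)/\alpha}\,w(y)=(ra)^{-n-1}w(y).
\]
Inserting this in $\mu(B_r)=r^n\int_{B_1}w(ry)\,dy$ proves (\ref{small}).

For (\ref{large}) we may take $x=|x|e_1$. Consider the ball
\[
K=B(x,|x|)=\{y:\ |y|^2<2|x|y_1\}
\]
and the linear maps
\[
T_sy=(s^2y_1,\,sy'),\qquad0<s\leq1.
\]
They send $K$ into itself, since $|T_sy|^2\leq s^2|y|^2<2|x|\,s^2y_1$ for $y\in K$. Hence
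\[
\mu(T_sK)=s^{n+1}\int_Kw(T_sy)\,dy
\]
is largest at $s=1$, and its left derivative there is nonnegative. We may differentiate under the integral sign, because $K$ is bounded and $0\leq s\,\partial_s|T_sy|^\alpha\leq2\alpha|y|^\alpha$. At $s=1$ one has $\partial_s|T_sy|^\alpha=\alpha|y|^{\alpha-2}(|y|^2+y_1^2)$, so after division by $n+1$ we obtain
\[
\int_K|y|^\alpha\Bigl(1+\frac{y_1^2}{|y|^2}\Bigr)\,d\mu(y)\leq\mu(K).
\]
Since $|x|\leq1$, every $y\in K$ satisfies $y_1/|y|>|y|/2$, and the integrand is at least $\psi(|y|)$. As $\psi$ is increasing, it follows that
\[
\psi(r)\,\mu(K\setminus B_r)\leq\mu(K).
\]
The mean of $\chi_r$ over $K$ is therefore at least $1-1/\psi(r)$, which proves (\ref{large}).
\end{proof}

\begin{xrem}
The counterpart of (\ref{large}) in \cite[Lemma 5.1]{CS} is a lower bound of order $n^{-1/2}$. Ours does not depend on $n$, and this is why the constant $c$ in Theorem \ref{gauss} comes out independent of $p$. For $\alpha=2$, the choice $r^2=9/10$ gives $c_{\gamma_n,p}\geq0.08\cdot1.002^{\,n/p}$ for all $n$ and $p$. We do not compete on the value of the base: for large $n$, Aldaz \cite{A2} reaches $1.019$ by the longer method of \cite{CS}.
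\end{xrem}

\end{document}
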